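\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{constr}[theo]{Construction}
\numberwithin{equation}{section}

\newcommand{\ko}{\mathrm{k}}
\newcommand{\Z}{\mathcal Z}

\begin{document}

\title[MASSEY PRODUCTS OVER FLAG NESTOHEDRA]{MASSEY PRODUCTS OVER FLAG NESTOHEDRA:\\ A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buchstaber and Limonchenko introduced a direct family of flag nestohedra $P^n$ whose moment-angle manifolds carry nontrivial strictly defined Massey products of 3-dimensional classes of all orders $2\leq k\leq n$. We derive their theorem from a monomial defining system and conjugation by elementary matrices. As in the earlier proofs, defining systems are multigraded. We show that this convention is necessary: without it the theorem is false, although the family still has nontrivial Massey products of unbounded order.
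\end{abstract}

\maketitle

\section{Introduction and main results}

The purpose of this note is to give a short proof of the main theorem of Buchstaber and Limonchenko~\cite[Theorems 5.11, 5.12]{BL}, see also~\cite{BL2}. It concerns Massey products in the cohomology of the moment-angle manifolds $\Z_{P^n}$ over their family of nestohedra $\mathcal P_{Mas}=\{P^n\,|\,n\geq 0\}$, which is recalled in Definition~\ref{family}.

Nontrivial triple Massey products for moment-angle complexes were discovered by Baskakov~\cite{Ba} (2003), and those of 3-dimensional classes were studied by Denham and Suciu~\cite{DS} (2007). Limonchenko~\cite{L2} treated products of every order by means of certain 2-truncated cubes $Q^n$, and gave a sufficient condition for a product to be strictly defined~\cite[Lemma 3.3]{L3}. Grbi\'c and Linton~\cite{GL} (2021) extended these constructions to classes of arbitrary degrees. The following notion comes from~\cite{BL}.

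\begin{defi}\label{GDFP}
Simple polytopes $P^n$, $n\geq 0$, with nerve complexes $K_n$ form a \emph{geometric direct family} if there are
\begin{itemize}
\item[(1)] a direct system of embeddings $i_r^n\colon P^r\to P^n$, $r<n$, onto faces, and
\item[(2)] a direct system of embeddings $j_r^n\colon K_r\to K_n$ onto full subcomplexes,
\end{itemize}
such that $i_r^n$ and $j_r^n$ induce the same map $H^*(\Z_{P^n})\to H^*(\Z_{P^r})$.
\end{defi}

\begin{theo}[Buchstaber--Limonchenko]\label{main}
The family $\mathcal P_{Mas}$ is a geometric direct family of flag nestohedra, and $\Z_{P^r}$ is a submanifold and a retract of $\Z_{P^n}$ for $r<n$. For all $2\leq k\leq n$ there are classes $\alpha^n_1,\ldots,\alpha^n_k\in H^3(\Z_{P^n})$ whose multigraded Massey product is strictly defined and nontrivial, and
$$
(j_r^n)^*\langle\alpha_1^n,\ldots,\alpha_k^n\rangle=\langle\alpha_1^r,\ldots,\alpha_k^r\rangle\quad\text{for }k\leq r<n.
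$$
\end{theo}

Here \emph{multigraded} means that each entry of a defining system has the multidegree prescribed by its position (Definition~\ref{massey}). The word does not appear in the statement in~\cite{BL}, but this is what the earlier arguments establish: the proof of~\cite[Lemma 3.3]{L3} takes the entries in these multidegrees, and so does~\cite[\S2.2]{GL}. If all defining systems are admitted, we call the product \emph{unrestricted}. Part (1) of the next result shows that Theorem~\ref{main} is false for unrestricted products. Part (2) shows that, even for them, $\mathcal P_{Mas}$ remains a direct family with nontrivial Massey products in the sense of~\cite{BL}.

\begin{theo}\label{unres}
The following statements hold for unrestricted products in $H^*(\Z_{P^n})$.
\begin{itemize}
\item[(1)] If $n\geq 15$, no triple product of 3-dimensional classes is both nontrivial and strictly defined.
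\item[(2)] If $k\geq 2$ and $n\geq k^2$, there is a nontrivial product of order $k$.
\end{itemize}
\end{theo}

The proof in~\cite{BL} realizes $P^n$ as a 2-truncated cube, compares it with $Q^n$, computes its boundary in the ring of polytopes, and invokes~\cite{L2,L3,BL1}. Ours occupies Sections 3 and 4 and uses only the textbook facts of Section 2. The configuration of $2k$ vertices, the classes and the value of their product are those of~\cite{L2}, and the relation between faces, full subcomplexes and retractions is that of~\cite{BL1}. The simplification lies in three places. A relabelling makes the building sets increase with $n$, so that the direct system becomes explicit. A product formula gives a defining system which is checked in one line, signs included; compare the explicit systems in~\cite[\S3]{GL}. Finally, the nested inductions of~\cite[Lemma 3.3]{L3} are replaced by a gauge transformation, a standard device in the matrix language of May~\cite{M} and Babenko--Taimanov~\cite{BT}.

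Theorem~\ref{unres} is proved in Section 5 and is not needed for Theorem~\ref{main}. We do not settle the following question; by Example~\ref{four}, the classes of~\cite{L2,BL} do not settle it either.

\smallskip
{\bf Problem.} Is there a nontrivial unrestricted Massey product of order $n$ in $H^*(\Z_{P^n})$ for every $n\geq 4$?

\section{Basic notions and constructions}

Our reference for this section is the monograph~\cite{TT}. Coefficients lie in a nonzero commutative ring $\ko$ with unit. For a simplicial complex $K$ with vertex set $V$, the full subcomplex on $J\subseteq V$ is denoted by $K_J$.

\begin{constr}[{\cite[\S\S2.9, 4.1, 6.2]{TT}}]\label{mac}
The \emph{moment-angle complex} of $K$ is
$$
\Z_K=\bigl\{z\in (D^2)^V\colon\{s\colon |z_s|<1\}\in K\bigr\}.
$$
If $K$ is the nerve complex of a simple polytope $P$, the cubical subdivision identifies $P$ with $\Z_K\cap[0,1]^V$, the facet $F_s$ being given by $t_s=0$. The map $[\theta,t]\mapsto(\theta_st_s)$ then identifies the \emph{moment-angle manifold} $\Z_P=(T^V\times P)/\!\sim$ with $\Z_K$. A face embedding $i$ induces the map $[\theta,t]\mapsto[(\theta,1),i(t)]$ of moment-angle manifolds. The inclusion of $K_J$ induces the map $z\mapsto(z,1)$ of moment-angle complexes.
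\end{constr}

Let $R=R(K)$ be the differential graded algebra $\Lambda[u_s]\otimes\ko[v_s]$, where $s\in V$, $\deg u_s=1$ and $du_s=v_s$, taken modulo $v_s^2$, $u_sv_s$ and all $\prod_{s\in\sigma}v_s$ with $\sigma\notin K$. We often write $s$ for $u_s$ and $ds$ for $v_s$. The \emph{multidegree} of a nonzero monomial is the set of vertices occurring in it. Thus $R=\bigoplus_{J\subseteq V}R_J$ as a complex, $R_IR_J\subseteq R_{I\cup J}$, and $R_IR_J=0$ if $I\cap J\neq\varnothing$.

\begin{theo}[{\cite[\S3.2 and Theorem 4.5.4]{TT}}]\label{coh}
There is a ring isomorphism $H^*(\Z_K)\cong H^*(R)$, under which restriction to a full subcomplex sets the generators of all other vertices to zero. The complex $R_J$ is isomorphic to the augmented cochain complex of $K_J$: the monomial with factors $v_s$, $s\in\sigma$, and $u_s$, $s\in J\setminus\sigma$, corresponds up to sign to the indicator cochain of $\sigma$. In particular, $H^{p+|J|+1}(R_J)\cong\widetilde H^p(K_J)$.
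\end{theo}

As in~\cite{BL}, Massey products are computed in $R$. We need them only for classes of odd degree, for which the definition has no signs.

\begin{defi}\label{massey}
A \emph{defining system} for classes $\alpha_1,\ldots,\alpha_k$ of odd degrees is a strictly upper triangular $(k+1)\times(k+1)$-matrix $C=(c_{ij})$ over $R$ such that $c_{i,i+1}$ represents $\alpha_i$, $\deg c_{ij}=1+\sum_{i\leq l<j}(\deg\alpha_l-1)$, and
$$
dC+C^2=a(C)E_{1,k+1}\quad\text{for some }a(C)\in R.
$$
Here $E_{ij}$ are the matrix units. The \emph{unrestricted Massey product} is the set of all classes $[a(C)]$.

Suppose $\alpha_i\in H^*(R_{V_i})$ for disjoint sets $V_i$, and put $J_{ij}=V_i\cup\ldots\cup V_{j-1}$. We call $C$ \emph{multigraded} if $c_{ij}\in R_{J_{ij}}$ for all $i<j$. The \emph{multigraded Massey product} is the set of classes $[a(C)]$ of such systems. A product of either kind is \emph{strictly defined} if it has exactly one element, and \emph{nontrivial} if it is nonempty and does not contain $0$.
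\end{defi}

A \emph{connected building set} on $[n+1]=\{1,\ldots,n+1\}$ is a collection $B$ of nonempty subsets which contains $[n+1]$, the singletons, and the union of any two of its members that intersect. Its \emph{nestohedron} is the Minkowski sum $P_B=\sum_{S\in B}\operatorname{conv}(e_i\colon i\in S)$.

\begin{theo}[{\cite{FS,Po}, see \cite[Theorem 1.5.13]{TT}}]\label{nested}
The polytope $P_B$ is simple of dimension $n$. The vertices of its nerve complex are the members of $B$ other than $[n+1]$. A set of vertices is a simplex if and only if any two of them are nested or disjoint, and no union of two or more pairwise disjoint ones belongs to $B$.
\end{theo}

\section{Flag nestohedra and direct families}

\begin{defi}\label{family}
Let $B_n$ consist of the singletons of $[n+1]$ and of all $S\subseteq[n+1]$ such that
$$
1\in S\qquad\text{and}\qquad 3\in S\Rightarrow 2\in S.
$$
Put $P^n=P_{B_n}$ and let $K_n$ be its nerve complex.
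\end{defi}

Clearly $B_n$ is a connected building set, $P^0$ is a point and $P^1$ is a segment. For $n\geq 2$, exchanging the labels $3$ and $n+1$ turns $B_n$ into the building set $B(P,n)$ of~\cite{BL}. So these polytopes form the family $\mathcal P_{Mas}$. By Theorem~\ref{nested}, the missing edges of $K_n$ are the pairs
\begin{equation}\label{missing}
\begin{aligned}
&S,\,T &&\text{with } 1\in S\cap T,\ S\not\subseteq T,\ T\not\subseteq S;\\
&S,\,\{j\} &&\text{with } 1\in S,\ j\notin S,\ S\cup\{j\}\in B_n.
\end{aligned}
\end{equation}

\begin{lemm}\label{link}
The complex $K_n$ is flag. For $r<n$, the complex $K_r$ is a full subcomplex of $K_n$ and equals the link of the simplex $\tau=\{[r+1],\ldots,[n]\}$.
\end{lemm}
\begin{proof}
Suppose a union of two or more disjoint vertices lies in $B_n$. One of them, $S$, contains $1$, and the others are singletons. If $\{j\}$ is the least of the others, then $S\cup\{j\}\in B_n$. Hence every non-face contains a missing edge, that is, $K_n$ is flag. The rule~\eqref{missing} does not depend on $n$, so $K_r$ is a full subcomplex.

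Each vertex of $K_r$ is a proper subset of all members of $\tau$, so $K_r$ lies in the link. Conversely, let $S$ be a vertex of the link. If $1\in S$, then $S$ is comparable with, and different from, each of $[r+1],\ldots,[n+1]$, whence $S\subsetneq[r+1]$. If $S=\{j\}$ with $j>1$, then $S$ is not adjacent to $[j-1]$, whence $j\leq r+1$. In both cases $S$ is a vertex of $K_r$.
\end{proof}

\begin{prop}\label{direct}
The family $\mathcal P_{Mas}$ is a geometric direct family, and $\Z_{P^r}$ is a submanifold and a retract of $\Z_{P^n}$ for $r<n$.
\end{prop}
\begin{proof}
Let $j_r^n$ be the inclusion $K_r\subset K_n$. Divide the coordinates into three groups: the vertices of $K_r$, those of $\tau$, and the rest. Since $K_r$ is the link of $\tau$, there is a homotopy
$$
f_t\colon\Z_{K_r}\to\Z_{K_n},\qquad f_t(z)=(z;\,t,\ldots,t;\,1,\ldots,1),\qquad 0\leq t\leq 1,
$$
and $f_0$ restricts to an embedding $i_r^n$ of $P^r$ onto the face $\bigcap_{S\in\tau}F_S$ of $P^n$. The formula shows that $i_s^ni_r^s=i_r^n$. By Construction~\ref{mac}, $i_r^n$ induces $f_0$ and $j_r^n$ induces $f_1$, so they agree in cohomology. Since $K_r$ is full, projection to the first group of coordinates maps $\Z_{K_n}$ to $\Z_{K_r}$, and it is left inverse to $f_0$.

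Finally, the fixed set of the torus $T^\tau$ is a smooth submanifold of $\Z_{P^n}$ on which the coordinates of the third group do not vanish. Their arguments define an equivariant map to a torus, hence a submersion, and the image of $f_0$ is one of its fibres.
\end{proof}

\section{Multigraded Massey products}

We begin with the gauge transformation. It adds a coboundary to one entry of a defining system, and otherwise affects only entries farther from the diagonal.

\begin{lemm}\label{gauge}
Let $C$ be a defining system, let $i<j$, and let $h\in R$ have degree $\deg c_{ij}-1$. Then
$$
C^h=C+dh\,E_{ij}+h\,(CE_{ij}-E_{ij}C)
$$
is a defining system for the same classes, and $a(C^h)=a(C)$. If $C$ is multigraded and $h\in R_{J_{ij}}$, then $C^h$ is multigraded.
\end{lemm}
\begin{proof}
Put $g=1+hE_{ij}$. As operators on columns, $(d+C)^2=dC+C^2$ and $d+C^h=g^{-1}(d+C)g$, because the entries of $C$ are odd and $h$ is even. Since $g$ commutes with $E_{1,k+1}$, the first claim follows. The second is clear from the formula.
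\end{proof}

\begin{lemm}\label{key}
Let $k\geq 2$, and let $x_1,\ldots,x_k,y_1,\ldots,y_k$ be distinct vertices of $K$ among which the missing edges are exactly
\begin{equation}\label{config}
\{x_i,y_j\},\qquad i\leq j,\quad (i,j)\neq(1,k).
\end{equation}
Then the multigraded Massey product of the classes $[y_i\,dx_i]\in H^3(\Z_K)$, $1\leq i\leq k$, consists of a single nonzero class. It is represented by
$$
\omega=(y_1\,dx_1)(x_2y_2)\cdots(x_{k-1}y_{k-1})(x_k\,dy_k).
$$
\end{lemm}
\begin{proof}
\emph{Existence.} Put $V_i=\{x_i,y_i\}$ and
\begin{equation}\label{system}
a_i=y_i\,dx_i,\qquad b_i=x_iy_i,\qquad c_{ij}=a_ib_{i+1}\cdots b_{j-1}.
\end{equation}
The $b_i$ are central, $da_i=0$, and $a_l-db_l=x_l\,dy_l$. Therefore
$$
dc_{ij}+\sum_{i<l<j}c_{il}c_{lj}=\sum_{i<l<j}(y_i\,dx_i)(x_l\,dy_l)\prod_{i<t<j,\ t\neq l}b_t .
$$
Here $dx_i\,dy_l=0$ unless $(i,l)=(1,k)$. So $C=(c_{ij})$ is a multigraded defining system with $a(C)=\omega$.

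\emph{Nonvanishing.} By Theorem~\ref{coh}, $\omega$ is up to sign the indicator of the edge $\{x_1,y_k\}$ in the full subcomplex on our $2k$ vertices. It takes the value $\pm1$ on the cycle $x_1,y_k,y_1,x_k$, so $[\omega]\neq 0$.

\emph{Uniqueness.} Let $C'$ be another multigraded defining system. Suppose it differs from $C$ at a position $(i,j)\neq(1,k+1)$, and take $j-i$ minimal. Then $c_{ij}-c'_{ij}$ is a cocycle of degree $|J_{ij}|+1$ in $R_{J_{ij}}$. It has the form $dh$ with $h\in R_{J_{ij}}$. For $j=i+1$ this holds by definition. For $j>i+1$ it holds because $\widetilde H^0(K_{J_{ij}})=0$: the $x$'s are pairwise adjacent, so are the $y$'s, and $y_i$ is adjacent to $x_{i+1}$. Lemma~\ref{gauge} now corrects this entry without changing $a(C')$. Working away from the diagonal, we make $C'$ agree with $C$ outside the corner. Then $a(C')-\omega=d(c'_{1,k+1}-c_{1,k+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
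The first sentence is contained in Lemma~\ref{link} and Proposition~\ref{direct}. For $2\leq k\leq n$ consider the following vertices of $K_k\subseteq K_n$:
\begin{equation}\label{vertices}
\begin{gathered}
y_1=\{2\},\qquad y_j=\{j+2\}\quad(1<j<k),\qquad y_k=\{3\},\\
x_i=\{1\}\cup y_1\cup\ldots\cup y_{i-1}\quad(1\leq i\leq k).
\end{gathered}
\end{equation}
The $x_i$ form a chain, and $y_j\subset x_i$ for $j<i$. For $i\leq j$ the disjoint union $x_i\cup y_j$ lies in $B_n$ unless it contains $3$ but not $2$, that is, unless $(i,j)=(1,k)$. By~\eqref{missing}, the missing edges among these vertices are exactly~\eqref{config}. For $\alpha_i^n=[y_i\,dx_i]$, Lemma~\ref{key} gives $\langle\alpha_1^n,\ldots,\alpha_k^n\rangle=\{[\omega]\}$ with $[\omega]\neq0$. The monomials $y_i\,dx_i$ and $\omega$ do not depend on $n$, so $(j_r^n)^*$ preserves their classes whenever $r\geq k$.
\end{proof}

\section{Unrestricted Massey products}

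We first show that the two kinds of product differ for the classes just considered.

\begin{exam}\label{four}
Let $k=4$ in Lemma~\ref{key}. The elements $z=y_1y_2y_3\,dx_1$ and $z'=x_2x_3x_4\,dy_4$ are cocycles of degree $5$ with $zz'=\pm\omega$; the decomposability of $[\omega]$ was noted in~\cite{L2}. For the system~\eqref{system} we have $zc_{3j}=0$, as both factors involve $y_3$, and $c_{i3}z'=0$, as both involve $x_2$. Hence $C+zE_{13}+tz'E_{35}$ is a defining system with value $(1\pm t)\omega$ for every $t\in\ko$. So the unrestricted product contains $0$.
\end{exam}

\begin{proof}[Proof of Theorem~\ref{unres} (1)]
Write $H^*=H^*(\Z_{P^n})$. By Theorem~\ref{coh}, $H^3$ has a basis of classes $\alpha_e=[u_Tv_S]$, one for each missing edge $e=\{S,T\}$ of $K_n$. Fix $e$. The set $\{4,\ldots,n+1\}$ has at least $13$ elements, so it has a 4-element subset $Q$ lying in one of the four parts into which $S$ and $T$ divide $[n+1]$. Choose a set $J$ of four vertices as follows.
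\begin{itemize}
\item If $Q\subseteq S\cap T$, take $\{1,q\}$ for all $q\in Q$.
\item If $Q\cap(S\cup T)=\varnothing$, take $[n+1]\setminus\{q\}$ for all $q\in Q$.
\item Otherwise take $\{1,q\}$ and $([n+1]\setminus Q)\cup\{q\}$ for two elements $q\in Q$.
\end{itemize}
In each case $J\cap e=\varnothing$. By~\eqref{missing}, the vertices belonging to one $q$ form a connected component of $(K_n)_J$ and are the interior vertices of a path from $S$ to $T$.

Let $\beta\in\widetilde H^0((K_n)_J)\subseteq H^5$ be the class of the indicator of one component. Then $\alpha_e\beta$ is represented by a signed sum of the indicators of the edges from $S$ to that component. It takes the value $\pm1$ on the cycle formed by the corresponding path and one other such path. The products $\alpha_{e'}\beta$ with $e'\neq e$ vanish or have other multidegrees. Hence $\alpha\beta\neq0$ whenever $\alpha_e$ occurs in $\alpha\in H^3$ with nonzero coefficient.

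Thus $\alpha H^5\neq0$ for every nonzero $\alpha\in H^3$. A nontrivial unrestricted product $\langle\alpha_1,\alpha_2,\alpha_3\rangle$ has $\alpha_1\neq0$ and is a coset of $\alpha_1H^5+H^5\alpha_3$. So it has more than one element.
\end{proof}

To exclude the perturbations of Example~\ref{four}, we replace vertices by groups of vertices.

\begin{proof}[Proof of Theorem~\ref{unres} (2)]
Let $N$ be the odd one of the numbers $k-1$ and $k$, and put $m=kN\leq n$. Take the vertices~\eqref{vertices} with $m$ in place of $k$, and cut $[m]$ into consecutive intervals $I_1,\ldots,I_k$ of length $N$. Set
$$
\begin{aligned}
X_l&=\{x_{\min I_l}\},& Y_l&=\{y_t\colon t\in I_l\}\qquad(l<k),\\
X_k&=\{x_t\colon t\in I_k\},& Y_k&=\{y_m\},
\end{aligned}
$$
and let $V_l=X_l\cup Y_l$ and $V=\bigcup V_l$. The missing edges of $K=(K_n)_V$ are exactly the pairs joining $X_i$ to $Y_j$ for $i\leq j$, $(i,j)\neq(1,k)$.

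In~\eqref{system} replace $x_l$ and $y_l$ by the products of the generators in $X_l$ and in $Y_l$, which have odd degrees. The computation in Lemma~\ref{key} is unchanged. It gives a multigraded defining system $C$ for $k$ classes of degree $N+2$, with $\deg c_{ij}=|J_{ij}|+1$. Its value is up to sign the indicator of $\{x_1,y_m\}$, and the cycle $x_1,y_m,y_1,x_m$ shows that $[a(C)]\neq0$. Defining systems restrict to full subcomplexes, so it suffices to prove that $[a(C')]\neq0$ for every defining system $C'$ of these classes in $R=R(K)$.

For $I\subseteq V$ put
$$
\lambda_l(I)=\frac{|I\cap Y_l|}{|Y_l|}-\frac{|I\cap X_l|}{|X_l|},\qquad
\lambda(I)=\bigl(-|I|,\lambda_k(I),\ldots,\lambda_1(I)\bigr),
$$
and order these vectors lexicographically. The function $\lambda$ is additive on disjoint unions, and $\lambda(J_{ij})=(-|J_{ij}|,0,\ldots,0)$. We claim that
\begin{equation}\label{vanish}
H^{|J_{ij}|+1}(R_I)=0\qquad\text{if } j\geq i+2\text{ and }\lambda(I)\leq\lambda(J_{ij}).
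\end{equation}
This group is $\widetilde H^{|J_{ij}|-|I|}(K_I)$, so only the case $|I|=|J_{ij}|\geq 2N+2$ needs proof. Let $V_l$ be the last group that meets $I$. Then $\lambda_l(I)\leq0$, so $I$ contains a vertex of $X_l$, and this vertex is adjacent to all others in $I\setminus Y_l$. Moreover,
$$
|V_l|+|X_1|+\ldots+|X_{l-1}|\leq N+k<|I|.
$$
So $I$ also contains a vertex of $Y_1\cup\ldots\cup Y_{l-1}$, and this vertex is adjacent to all of $Y_l$. Thus $K_I$ is connected, which proves~\eqref{vanish}.

Call an element in position $(i,j)$ \emph{high} if it involves only multidegrees $I$ with $\lambda(I)>\lambda(J_{ij})$. By Lemma~\ref{gauge} we may assume that $c'_{i,i+1}=c_{i,i+1}$ for all $i$. Let $j\geq i+2$, and suppose the entries of $C'-C$ nearer to the diagonal than $(i,j)$ are high. By additivity, $\sum_l(c'_{il}c'_{lj}-c_{il}c_{lj})$ is high. If $(i,j)\neq(1,k+1)$, the components of $c'_{ij}-c_{ij}$ which are not high are therefore cocycles. They are coboundaries by~\eqref{vanish}, and Lemma~\ref{gauge} removes them. On reaching the corner we find that $a(C')-a(C)$ is a coboundary plus a high element. So the component of $[a(C')]$ in multidegree $V=J_{1,k+1}$ equals $[a(C)]\neq0$.
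\end{proof}

\end{document}
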